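\documentclass[10pt,reqno]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sH}{\mathsf H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
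\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title[KPZ equation from Ginzburg--Landau SPDEs]{KPZ equation from Ginzburg--Landau SPDEs in infinite volume: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yang's theorem that weakly nonlinear Ginzburg--Landau SPDEs on the whole line, started out of equilibrium, converge to the KPZ equation. Both continuous and narrow-wedge data are covered, and the initial density with respect to equilibrium may grow like any power of the scaling parameter. The proof rests on three integrations by parts and one stopping time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Kardar--Parisi--Zhang} (KPZ) equation \cite{KPZ} is expected to describe every weakly asymmetric growth model in one dimension. With parameters $\alpha>0$, $\beta\neq0$ and a standard space-time white noise $\xi$, it reads
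\begin{equation}\label{eq:kpz}
\partial_t\mathbf h=\alpha\partial_X^2\mathbf h+\beta|\partial_X\mathbf h|^2+\sqrt2\,\xi,\qquad (t,X)\in[0,\infty)\times\R .
\end{equation}
Its Cole--Hopf solution is $\mathbf h=\lambda^{-1}\log\mathbf Z$, where $\lambda=\beta/\alpha$ and $\mathbf Z$ is the mild It\^o solution of the stochastic heat equation (SHE)
\begin{equation}\label{eq:she}
\partial_t\mathbf Z=\alpha\partial_X^2\mathbf Z+\sqrt2\,\lambda\mathbf Z\xi .
\end{equation}
One way to test universality is to replace both deterministic terms in \eqref{eq:kpz} by general ones. This gives the \emph{Ginzburg--Landau} SPDE
\begin{equation}\label{eq:gl}
\partial_t\mathbf J=\partial_XU'(\partial_X\mathbf J)+F\big(U'(\partial_X\mathbf J)\big)+\sqrt2\,\xi ,
\end{equation}
with a possibly non-convex potential $U$ and a polynomial $F$. Yang \cite{Y} proved that a lattice version of \eqref{eq:gl} on the whole line converges to \eqref{eq:kpz} under weak nonlinearity scaling, for non-equilibrium initial data.

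\emph{The purpose of this paper is to prove the two main theorems of \cite{Y} by an elementary argument.} They are Theorems \ref{thm:main} and \ref{thm:wedge} below. The argument also relaxes the bound on the initial density from $N^{1/3-\varepsilon}$ to any power of $N$.

As in \cite{Y}, we show that the exponential $Z$ of the height function solves a lattice SHE up to an error. In \cite{Y} this error is mollified, averaged in space and time, and treated as a random potential. It is then controlled through stochastic heat kernels for a hierarchy of truncated equations. The probabilistic input is a multiscale Boltzmann--Gibbs principle, which needs a spectral gap and the equivalence of ensembles. We use none of these tools. Two observations replace them.
\begin{itemize}
\item The error can be treated as an \emph{additive} forcing. We bound it, at all sites, by a small multiple of the running maximum of $Z$ at the \emph{origin}. A single stopping time then closes the argument.
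\item The Boltzmann--Gibbs principle for this model follows from an explicit identity, obtained by solving a first-order ODE three times. The identity gives bounds in every $L^p$.
\end{itemize}
Only textbook probability is used without proof.

\subsection{Background}
Hairer and Quastel \cite{HQ} proved weak universality on the torus for quadratic $U$, and asked about general smoothing mechanisms and the whole line. For general $U$ on the line, Diehl, Gubinelli and Perkowski \cite{DGP} treated equilibrium data with the energy solutions of \cite{GJ,GP}. The non-equilibrium result is due to Yang \cite{Y}, who has since extended his scheme to the half-line \cite{Y26}.

Several of our ingredients come from earlier work. The microscopic Cole--Hopf transform was used to derive \eqref{eq:she} in \cite{BG}, and in an inexact form in \cite{DT}. Equilibrium Boltzmann--Gibbs estimates carrying a Cole--Hopf weight appear in \cite{FQ,GP}, as does the constant $1/12$ in \eqref{eq:constants}. From \cite{Y} we take the comparison with a lattice SHE, the change of measure to equilibrium, and the construction of wedge data by conditioning. We also take from \cite{Y} the idea of supporting local functions on one side of the weight and sorting them by the Taylor coefficients of their means.

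The forward-backward martingale decomposition is due to Lyons and Zheng \cite{LZ}; see \cite{GuJ} for its use in $L^p$. Gon\c calves, Jara and Simon \cite{GJS} and Jara and Moreno Flores \cite{JM1,JM2} avoid the spectral gap for polynomial observables by replacing one factor at a time with a block average. Their arguments are the closest to our Lemma \ref{lem:decomp}. To reach general observables we combine that idea with Stein's equation \cite{S}. Funaki \cite{F} proved an $L^p$ Boltzmann--Gibbs principle for convex potentials on the torus by a different method, the Littlewood--Paley--Stein inequality.

\section{Main results}

Let $N$ be a large integer. To a height function $j=(j_x)_{x\in\Z}$ we attach the variables
\[
\phi_x:=N^{1/2}(j_x-j_{x-1}),\qquad u_x:=U'(\phi_x),
\]
and we write $(\tau_y\phi)_x:=\phi_{x+y}$. Fix an integer $d\geq2$ and real numbers $\beta_2\neq0,\beta_3,\dots,\beta_d$. The nonlinearity is
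\begin{equation}\label{eq:F}
F(\phi):=\sum_{k=2}^d\tilde\beta_k\sum_{i=0}^k u_{1-i}u_{2-i}\cdots u_{k-i},\qquad \tilde\beta_2:=\tfrac13\beta_2,\quad\tilde\beta_k:=\beta_k\ \ (k\geq3).
\end{equation}
The model of \cite{Y} is the system
\begin{equation}\label{eq:model}
\dd j_{t,x}=N^{3/2}(u_{t,x+1}-u_{t,x})\,\dd t+NF(\tau_x\phi_t)\,\dd t+\sqrt{2N}\,\dd b_{t,x},\qquad t\in[0,1],\ x\in\Z .
\end{equation}
The $b_{\cdot,x}$ are standard Brownian motions, independent of each other and of the initial data. The solution is constructed in Lemma \ref{lem:reversal}.

\subsection{Precise statements}

\begin{assump}\label{ass:U}
The potential $U$ is smooth and $U=U_1+U_2$, where $\Lambda^{-1}\leq U_1''\leq\Lambda$ for some $\Lambda\geq1$, and $U_2,U_2''$ are bounded. Moreover $\int_\R ae^{-U(a)}\dd a=0$.
\end{assump}

For $v\in\R$, let $\av{\cdot}_v$ denote the expectation under which the $\phi_x$ are independent with density proportional to $e^{-U(a)+va}$. Let $\PP^0$ be this product law for $v=0$. We say that the system is \emph{in equilibrium} if $\phi_{0,\cdot}\sim\PP^0$. In that case $\phi_{t,\cdot}\sim\PP^0$ for all $t$.

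\begin{assump}\label{ass:data}
For some fixed $\gamma<\infty$, the law of $\phi_{0,\cdot}$ has a density with respect to $\PP^0$ that is bounded by a constant times $N^\gamma$.
\end{assump}

The constants and the Cole--Hopf transform are
\begin{equation}\label{eq:constants}
\alpha:=\av{\phi_1^2}_0^{-1},\qquad\lambda:=\alpha\beta_2,\qquad R:=\tfrac1{12}\beta_2\lambda^2,\qquad Z_{t,x}=Z^N_{t,x}:=\exp(\lambda j_{t,x}-\lambda Rt).
\end{equation}
Functions of $x\in\Z$ are extended to $\R$ by linear interpolation.

\subsubsection{Continuous initial data}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:U} and \ref{ass:data} hold, together with the following conditions.
\begin{enumerate}
\item For each $p\geq2$ there is $\kappa$ such that, for all $x\in\Z$ and integers $|l|\leq N$,
\begin{equation}\label{eq:init}
\|Z^N_{0,x}\|_p\lesssim e^{\kappa|x|/N},\qquad\|Z^N_{0,x+l}-Z^N_{0,x}\|_p\lesssim|l/N|^{1/4}e^{\kappa|x|/N}.
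\end{equation}
\item $Z^N_{0,NX}$ converges to some $\mathbf Z_{0,X}$, locally uniformly in $X$, in probability.
\end{enumerate}
Let $\mathbf Z$ solve \eqref{eq:she} from $\mathbf Z_{0,\cdot}$. Then $Z^N$ and $\mathbf Z$ can be coupled so that $Z^N_{t,NX}-\mathbf Z_{t,X}\to0$ in probability, locally uniformly on $[0,1]\times\R$.
\end{theorem}

\subsubsection{Wedge-type initial data}
Let $\mathbf Z^{\rm nw}$ solve \eqref{eq:she} from the Dirac mass at $0$.

\begin{theorem}\label{thm:wedge}
Let Assumption \ref{ass:U} hold. There are initial data and deterministic constants $\mathcal T_N$ with the following properties. Assumption \ref{ass:data} holds with $\gamma=1/4$, and \eqref{eq:init} holds even with $|l/N|^{1/2}$ in place of $|l/N|^{1/4}$. Under a suitable coupling, $\mathcal T_NZ^N_{t,NX}-\mathbf Z^{\rm nw}_{t,X}\to0$ in probability, locally uniformly on $(0,1]\times\R$.
\end{theorem}

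\begin{remark}
These statements contain the two theorems of \cite[Section 2.1]{Y}, where $\gamma<1/3$ and \eqref{eq:init} is required with every H\"older exponent below $1/2$. The constants agree with those of \cite{Y}, which are defined by differentiating in the mean $\av{\phi_1}_v$. Indeed, $\av{\phi_1}_v=v/\alpha+O(v^2)$ and $\av{u_1}_v=v$, which gives the same $\alpha$ and $\beta=\alpha^2\beta_2$. Since $\av{u_1\phi_1^3}_0=3/\alpha$, the renormalization $\frac1{12}\lambda^3\av{u_1\phi_1^3}_0-\frac16\beta_2\lambda^2$ of \cite{Y} equals $R$. The factor $\sqrt2$ in \eqref{eq:she} is dictated by \eqref{eq:model}. It appears in the lattice SHE of \cite{Y}, and the continuum noise there should be normalized accordingly.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:heur} explains the ideas. Section \ref{sec:outline} reduces the theorems to three propositions, which are proved in Sections \ref{sec:sde}--\ref{sec:comp}. The appendix proves the standard facts that we need about the heat kernel, the dynamics and the lattice SHE.

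\subsection{Notation}
\begin{enumerate}
\item $\|\cdot\|_p$ is the $L^p$ norm of a random variable, always with $2\leq p<\infty$. For a function of a single configuration $\phi$ it is taken under $\PP^0$.
\item Constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$ or on the space-time point. They may depend on $p$ and other fixed parameters. The same holds for $\kappa$, which we enlarge when needed. \emph{High probability} means probability $1-o(1)$.
\item $\nabla$ and $\Delta$ are the nearest-neighbour gradient and Laplacian on $\Z$, and $H_t(x)$ is the kernel of $e^{t\alpha N^2\Delta}$.
\item We put $\theta:=\lambda N^{-1/2}$, so that $Z_{t,x+1}=e^{\theta\phi_{t,x+1}}Z_{t,x}$. For a function $f$ of $\phi$ we write
\[
[f]_{t,x}:=f(\tau_x\phi_t)Z_{t,x},\qquad\text{and we set}\qquad Z^*_t:=\max_{0\leq s\leq t}Z_{s,0}.
\]
The time index is dropped in identities at a fixed time.
\item By \emph{Gronwall's lemma} we mean the following. Let $\vartheta\in\{0,\frac12\}$, and let $n\geq0$ be integrable on $[0,1]$ with $n(t)\leq ct^{-\vartheta}+C\int_0^t(t-s)^{-1/2}n(s)\,\dd s$. Then $n(t)\leq C'ct^{-\vartheta}$, where $C'$ depends only on $C$.
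\end{enumerate}

\section{Heuristics for Theorems \ref{thm:main} and \ref{thm:wedge}}\label{sec:heur}

This section is not used in the proofs. The main error in the equation for $Z$ is $N[f]$, where $f$ is a local function whose mean $\av f_v$ vanishes to third order at $v=0$, up to small corrections. If $[f]$ is viewed as a potential times the unknown $Z$, one must control that potential on the whole line. However, $Z_{t,x}/Z_{t,0}$ is a function of $\phi_t$, and in equilibrium it is the exponential of a random walk. So the only quantity in $[f]_{t,x}$ without an a priori bound is the number $Z_{t,0}$, and a stopping time takes care of it.

To see why $N[f]$ is small, suppose that $f$ depends only on $\phi_1$. Since $\av f_0=0$, we can solve $f=U'g-g'$. Up to a divergence, whose time integral is a sum of two martingales, $f$ then equals $g(\phi_1)u_z$ for any site $z>1$. We may therefore replace $f$ by $g$ times the average of $u$ over a block of length $\ell$, which gains a factor $\ell^{-1/2}$. Moreover $\av f_v=v\av g_v$, so the step can be performed three times. With blocks of lengths $N^{4/9}$, $N^{2/3}$ and $N$, the total gain is $N^{-19/18}$, which beats the prefactor $N$. These lengths also make the martingales small.

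\section{Proof outline for the main results}\label{sec:outline}

Assumptions \ref{ass:U} and \ref{ass:data} are in force from now on.

\subsection{Step 1 -- the SDE for $Z$}

\begin{definition}\label{def:order}
An $N$-dependent function $f(\phi_1,\dots,\phi_{2d})$ is \emph{regular} if it is a sum of $O(1)$ products $\psi_1(\phi_1)\cdots\psi_{2d}(\phi_{2d})$, with $\psi_i$ smooth and $|\psi_i(a)|\leq Ce^{C|a|}$ uniformly in $N$. A regular $f$ has \emph{order} $k\in\{2,3\}$ if the Taylor coefficients in $\av f_v=c_0+c_1v+c_2v^2+\cdots$ satisfy $|c_m|\lesssim N^{-(k-m)/2}$ for $m=0,1,2$.
\end{definition}

\begin{prop}\label{prop:sde}
There are a function $\ff$ of order $3$ and functions $\fg,\fh$ of order $2$ such that
\begin{align}
\dd Z_{t,x}&=\alpha N^2\Delta Z_{t,x}\,\dd t+\lambda\sqrt{2N}\,Z_{t,x}\,\dd b_{t,x}+\fe_{t,x}\,\dd t,\label{eq:sde}\\
\fe_x&=N[\ff]_x+N^{3/2}\big([\fg]_x-[\fg]_{x-1}\big)-N\big([\fh]_x-[\fh]_{x-d}\big).\label{eq:e}
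\end{align}
\end{prop}

\subsection{Step 2 -- the error as an additive forcing}
The contribution of $\fe$ to the Duhamel formula is
\[
E_{t,x}:=\int_0^t\sum_{y\in\Z}H_{t-s}(x-y)\,\fe_{s,y}\,\dd s .
\]

\begin{prop}\label{prop:error}
For each $p$ there is $\kappa$ such that $\|E_{t,x}/Z^*_t\|_p\lesssim N^{-1/20}e^{\kappa|x|/N}$ for all $t\in[0,1]$ and $x\in\Z$.
\end{prop}

\subsection{Step 3 -- comparison with the lattice SHE}
Let $Q$ be the mild solution of
\begin{equation}\label{eq:Q}
\dd Q_{t,x}=\alpha N^2\Delta Q_{t,x}\,\dd t+\lambda\sqrt{2N}\,Q_{t,x}\,\dd b_{t,x},\qquad Q_{0,\cdot}=Z_{0,\cdot}.
\end{equation}

\begin{prop}\label{prop:comp}
Suppose that for each $p$ there is $\kappa$ with $\|Z_{0,x}\|_p\lesssim(\log N)e^{\kappa|x|/N}$. Then for every fixed $L>0$, with high probability,
\[
\sup_{t\in[0,1]}\ \max_{|x|\leq LN}|Z_{t,x}-Q_{t,x}|\lesssim N^{-1/50}.
\]
\end{prop}

\subsection{Proofs of the main theorems}

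\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:comp} replaces $Z$ by $Q$, and Lemma \ref{lem:she}(a) gives the convergence of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
For an integer $m\geq1$, consider the event
\[
A_{N,m}:=\Big\{\max_{|x|\leq N}\big|\lambda(j_x-j_0)+m|x|/N\big|<1/m\Big\}.
\]
It depends only on the $\phi_y$ with $-N<y\leq N$. By Donsker's theorem and the full support of Wiener measure, $\liminf_N\PP^0(A_{N,m})>0$ for each $m$. We can therefore choose $m=m_N\to\infty$ so slowly that $m\leq\log N$ and $\PP^0(A_{N,m})\geq N^{-1/4}$ for large $N$.

Let $\phi_{0,\cdot}$ have law $\PP^0(\,\cdot\mid A_{N,m})$, so that Assumption \ref{ass:data} holds with $\gamma=1/4$. The variables outside $(-N,N]$ remain independent, centred and sub-Gaussian. Hence
\begin{equation}\label{eq:wedge}
\frac{Z_{0,x}}{Z_{0,0}}=e^{-m|x|/N+O(1/m)}\quad(|x|\leq N),\qquad\Big\|\frac{Z_{0,x}}{Z_{0,0}}\Big\|_p\lesssim e^{-m}e^{\kappa|x|/N}\quad(|x|>N).
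\end{equation}
Choose $j_{0,0}$ so that $Z_{0,0}=N^{-1/2}$. Then $\|Z_{0,x}\|_p\lesssim N^{-1/2}e^{\kappa|x|/N}$. By the triangle inequality, this gives \eqref{eq:init} with exponent $1/2$.

Put $\mathcal T_N:=\frac12mN^{1/2}$. Since \eqref{eq:model} is invariant under vertical shifts, $\mathcal T_NZ$ is again the Cole--Hopf transform of a solution. Proposition \ref{prop:comp} applies to it, because $m\leq\log N$. By \eqref{eq:wedge}, its initial value at $\lfloor NY\rfloor$ is $(1+o(1))\frac m2e^{-m|Y|}$ for $|Y|\leq1$, with a deterministic uniform bound on the $o(1)$. Elsewhere its $L^p$ norm is $o(1)e^{\kappa|Y|}$. Together with \eqref{eq:rescaled}, this verifies the hypotheses of Lemma \ref{lem:she}(b), and the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{prop:sde}}\label{sec:sde}

Let $\eta:=(e^{\theta\phi_1}-1)/\theta$, and define the regular functions
\begin{align*}
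\fh&:=\lambda F(\tau_d\phi)\,e^{\theta(\phi_1+\dots+\phi_d)},\\
\fg&:=\lambda\big\{(u_1-\tfrac\theta2)e^{\theta\phi_1}-\alpha\eta\big\},\\
\ff&:=\lambda^2\big\{1-(u_1-\tfrac\theta2)\eta\big\}+\fh-\tfrac1{12}\lambda\beta_2\theta^2 .
\end{align*}
By It\^o's formula, $Z_x$ has the martingale part shown in \eqref{eq:sde}, and its drift is
\begin{equation}\label{eq:drift}
\big\{N^2\theta(u_{x+1}-u_x)+N^2\theta^2+\lambda NF(\tau_x\phi)-\lambda R\big\}Z_x .
\end{equation}
From $Z_{x+1}=e^{\theta\phi_{x+1}}Z_x$ and $\lambda=N^{1/2}\theta$ we get
\begin{align*}
N[\ff-\fh]_x&=N^2\theta^2Z_x-N^2\theta(u_{x+1}-\tfrac\theta2)(Z_{x+1}-Z_x)-\lambda RZ_x,\\
N^{3/2}[\fg]_x&=N^2\theta(u_{x+1}-\tfrac\theta2)Z_{x+1}-\alpha N^2(Z_{x+1}-Z_x),\\
N[\fh]_{x-d}&=\lambda NF(\tau_x\phi)Z_x .
\end{align*}
Substituting these into \eqref{eq:e} shows that $\fe_x+\alpha N^2\Delta Z_x$ equals \eqref{eq:drift}.

To find the orders, regard $\theta$ as a free variable. All the means below are analytic in $(v,\theta)$ near the origin. Write $O_k$ for $O((|v|+|\theta|)^k)$, and put $w:=v+\theta/2$. Since $\av{\phi_1}_0=0$ and $\av{\phi_1^2}_0=1/\alpha$,
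\[
M:=\av{e^{\theta\phi_1}}_v=1+O_2,\qquad\av\eta_v=w/\alpha+O_2 .
\]
Integration by parts gives $\av{u_1}_v=v$ and $\av{u_1e^{\theta\phi_1}}_v=(v+\theta)M$. It follows that $\av{(u_1-\frac\theta2)\eta}_v=1+w\av\eta_v$. By independence,
\begin{align*}
\av\fh_v&=\lambda M^d\sum_{k=2}^d\tilde\beta_k\sum_{i=0}^k(v+\theta)^iv^{k-i}=\lambda\beta_2\big(w^2+\tfrac1{12}\theta^2\big)+O_3,\\
\av\fg_v&=\lambda\big(wM-\alpha\av\eta_v\big)=O_2,\\
\av\ff_v&=-\lambda^2w\av\eta_v+\av\fh_v-\tfrac1{12}\lambda\beta_2\theta^2=\lambda(\beta_2-\lambda/\alpha)w^2+O_3=O_3 .
\end{align*}
If an analytic function is $O_k$, then its coefficient of $v^m$ is $O(|\theta|^{k-m})$ for $m\leq k$. As $\theta=\lambda N^{-1/2}$, the three functions have the stated orders.\qed

\section{Stochastic estimates}\label{sec:stoch}

\subsection{Static bounds and change of measure}
Under $\PP^0$ the $\phi_x$ are independent, centred and sub-Gaussian. In equilibrium we therefore have $\|Z_{s,y}/Z_{s,0}\|_{2p}\leq e^{\kappa|y|/N}$. By H\"older's inequality, for any local function $f$,
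\begin{equation}\label{eq:static}
\big\|[f]_{s,y}/Z_{s,0}\big\|_p\leq e^{\kappa|y|/N}\|f\|_{2p}\qquad\text{in equilibrium.}
\end{equation}
Next, let $W$ be a function of $\phi_{0,\cdot}$ and $b$, and let $\|W\|_q^{\rm eq}$ be its norm in equilibrium. Assumption \ref{ass:data} gives
\begin{equation}\label{eq:change}
\|W\|_p\leq\|W\|_q\lesssim N^{\gamma/q}\|W\|_q^{\rm eq},\qquad q\geq p .
\end{equation}
So an equilibrium bound that holds in every $L^q$ survives with an arbitrarily small loss in the power of $N$.

\subsection{Time integrals of divergences}
On smooth functions of finitely many heights, define
\[
\delta_zG:=(u_z-u_{z+1})G-N^{-1/2}\frac{\partial G}{\partial j_z}.
\]

\begin{lemma}\label{lem:div}
Let $G_{s,z}=Z_{s,0}\Gamma_{s,z}(\phi_s)$. Assume that each $\Gamma_{s,z}$ is a smooth function of $s$ and of finitely many $\phi_x$, and that only finitely many $z$ contribute. In equilibrium, for $t\in[0,1]$,
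\[
\Big\|\frac1{Z^*_t}\int_0^t\sum_z\delta_zG_{s,z}\,\dd s\Big\|_p\lesssim\frac1N\Big(\int_0^t\sum_z\|\Gamma_{s,z}\|_p^2\,\dd s\Big)^{1/2},
\]
with a constant that depends only on $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reversal}, $\hat j_{s,x}:=j_{t-s,x}-j_{t,0}$ solves \eqref{eq:model} with $-F$ in place of $F$. It is driven by independent Brownian motions $\hat b_{\cdot,x}$ in its own filtration. The process $\hat G_{s,z}:=G_{t-s,z}/Z_{t,0}$ is a smooth function of $(s,\hat j_s)$, so it is adapted to that filtration. Converting Stratonovich integrals to It\^o integrals in each direction of time gives
\begin{align*}
\int_0^tG_{s,z}\circ\dd j_{s,z}&=\int_0^t\big\{-N^{3/2}\delta_zG_{s,z}+NF(\tau_z\phi_s)G_{s,z}\big\}\dd s+\sqrt{2N}\int_0^tG_{s,z}\,\dd b_{s,z},\\
Z_{t,0}\int_0^t\hat G_{s,z}\circ\dd\hat j_{s,z}&=\int_0^t\big\{-N^{3/2}\delta_zG_{s,z}-NF(\tau_z\phi_s)G_{s,z}\big\}\dd s+\sqrt{2N}\,Z_{t,0}\int_0^t\hat G_{s,z}\,\dd\hat b_{s,z}.
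\end{align*}
The two left sides add up to zero, because their trapezoidal Riemann sums do. Hence
\begin{equation}\label{eq:LZ}
\sqrt2\,N\int_0^t\sum_z\delta_zG_{s,z}\,\dd s=\sum_z\int_0^tG_{s,z}\,\dd b_{s,z}+Z_{t,0}\sum_z\int_0^t\hat G_{s,z}\,\dd\hat b_{s,z}.
\end{equation}
The first sum on the right equals $\int_0^tZ_s^*\,\dd\mathcal M_s$, where $\mathcal M_s:=\sum_z\int_0^s(Z_{r,0}/Z_r^*)\Gamma_{r,z}(\phi_r)\,\dd b_{r,z}$. Since $Z^*$ is continuous and nondecreasing, the usual integration by parts gives
\[
\Big|\int_0^tZ_s^*\,\dd\mathcal M_s\Big|=\Big|Z_t^*\mathcal M_t-\int_0^t\mathcal M_s\,\dd Z_s^*\Big|\leq2Z_t^*\max_{s\leq t}|\mathcal M_s| .
\]
We have $Z_{r,0}/Z^*_r\leq1$. So the Burkholder--Davis--Gundy (BDG) and Minkowski inequalities bound $\|\max_{s\leq t}|\mathcal M_s|\|_p^2$ by a constant times $\int_0^t\sum_z\|\Gamma_{s,z}\|_p^2\,\dd s$.

The last term in \eqref{eq:LZ} is handled in the same way in the reversed filtration, with $Z_{t-s,0}/Z_{t,0}$ in place of $Z_{s,0}$. The maximum of this process over $[0,t]$, multiplied by the prefactor $Z_{t,0}$, is again $Z_t^*$.
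\end{proof}

\subsection{Local functions as divergences}

\begin{lemma}\label{lem:stein}
For every regular $f$ there are regular $g_1,\dots,g_{2d}$ such that
\begin{equation}\label{eq:stein}
f=\av f_0+\sum_{i=1}^{2d}(u_i-\partial_{\phi_i})g_i,\qquad\av f_v=\av f_0+v\sum_{i=1}^{2d}\av{g_i}_v .
\end{equation}
\end{lemma}

\begin{proof}
For a smooth function $\psi$ of one variable with $|\psi(a)|\leq Ce^{C|a|}$, set
\[
\mathsf T\psi(a):=e^{U(a)}\int_a^\infty(\psi-\av\psi_0)e^{-U}=-e^{U(a)}\int_{-\infty}^a(\psi-\av\psi_0)e^{-U}.
\]
This solves Stein's equation $U'\mathsf T\psi-(\mathsf T\psi)'=\psi-\av\psi_0$. By Assumption \ref{ass:U}, $U(a+s)-U(a)\geq s^2/(4\Lambda)-O(1)$ whenever $as\geq0$. Using the first formula for $a\geq0$ and the second for $a<0$, we get $|\mathsf T\psi(a)|\lesssim e^{C|a|}$.

By linearity we may take $f=\prod_i\psi_i(\phi_i)$. Put
\[
g_i:=\prod_{l<i}\psi_l(\phi_l)\cdot\mathsf T\psi_i(\phi_i)\cdot\prod_{l>i}\av{\psi_l}_0 .
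\]
The first identity in \eqref{eq:stein} is then a telescoping sum. The second follows from it, since integration by parts gives $\av{(u_i-\partial_{\phi_i})g_i}_v=v\av{g_i}_v$.
\end{proof}

\begin{lemma}\label{lem:decomp}
Let $f$ have order $k\in\{2,3\}$. There are smooth local functions $\rho$ and $\chi_n$, $n\geq1$, with only finitely many $\chi_n$ nonzero, such that for all $y\in\Z$ and all $p$,
\[
[f]_y=[\rho]_y+\sum_{n\geq1}\delta_{y+n}[\chi_n]_y,\qquad\|\rho\|_p\lesssim N^{4/9-k/2},\qquad\sum_{n\geq1}\|\chi_n\|_p\lesssim N^{4/9}.
\]
\end{lemma}

\begin{proof}
By translation we may take $y=0$. Let $B_1,B_2,B_3$ be consecutive intervals of integers, starting at $2d+1$, of lengths $\lceil N^{4/9}\rceil$, $\lceil N^{2/3}\rceil$ and $N$. Define
\[
\Pi_0:=1,\qquad\Pi_{m+1}:=\Pi_m\cdot\frac1{|B_{m+1}|}\sum_{z\in B_{m+1}}u_z\qquad(m=0,1,2).
\]
Under $\PP^0$ the $u_z$ are independent, centred and sub-Gaussian. Therefore
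\begin{equation}\label{eq:Pi}
\|\Pi_1\|_p\lesssim N^{-2/9},\qquad\|\Pi_2\|_p\lesssim N^{-5/9},\qquad\|\Pi_3\|_p\lesssim N^{-19/18}.
\end{equation}
Put $f_0:=f$. For $m=0,1,2$, let $g_{m,i}$ be the functions that Lemma \ref{lem:stein} attaches to $f_m$, and put $f_{m+1}:=\sum_ig_{m,i}$. By the second identity in \eqref{eq:stein}, $\av{f_m}_0$ is the Taylor coefficient $c_m$ of Definition \ref{def:order}.

For $n\geq1$, the operator $N^{-1/2}\partial/\partial j_n$ annihilates the weight $Z_0$ at site $0$. On functions of $\phi$ it acts as $\partial_{\phi_n}-\partial_{\phi_{n+1}}$. Let $1\leq i\leq2d$ and $z\in B_{m+1}$. Summing over $i\leq n<z$ telescopes to
\begin{align*}
\sum_{n=i}^{z-1}\delta_n[g_{m,i}\Pi_m]_0&=\big[(u_i-\partial_{\phi_i}-u_z+\partial_{\phi_z})(g_{m,i}\Pi_m)\big]_0\\
&=\big[\Pi_m(u_i-\partial_{\phi_i})g_{m,i}\big]_0-[g_{m,i}\Pi_mu_z]_0 .
\end{align*}
The second line holds because $\Pi_m$ does not depend on $\phi_i$, and $g_{m,i}\Pi_m$ does not depend on $\phi_z$. Now average over $z\in B_{m+1}$, sum over $i$, and use \eqref{eq:stein}. This gives
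\begin{equation}\label{eq:step}
[f_m\Pi_m]_0=c_m[\Pi_m]_0+[f_{m+1}\Pi_{m+1}]_0+\sum_{n\geq1}\sum_{i=1}^{2d}\pi_{m,i,n}\,\delta_n[g_{m,i}\Pi_m]_0,
\end{equation}
where $\pi_{m,i,n}\in[0,1]$ is the fraction of $z\in B_{m+1}$ with $i\leq n<z$. This fraction is nonzero for only $O(|B_{m+1}|)$ values of $n$.

Adding \eqref{eq:step} for $m=0,1,2$ proves the identity in the lemma, with
\[
\rho:=c_0+c_1\Pi_1+c_2\Pi_2+f_3\Pi_3,\qquad\chi_n:=\sum_{m=0}^2\sum_{i=1}^{2d}\pi_{m,i,n}\,g_{m,i}\Pi_m .
\]
Regular functions are bounded in every $L^p$ and are independent of the $\Pi_m$. So \eqref{eq:Pi} yields
\begin{align*}
\|\rho\|_p&\lesssim N^{-k/2}\big(1+N^{1/2-2/9}+N^{1-5/9}\big)+N^{-19/18}\lesssim N^{4/9-k/2},\\
\sum_n\|\chi_n\|_p&\lesssim N^{4/9}+N^{2/3-2/9}+N^{1-5/9}=3N^{4/9}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Proposition \ref{prop:error}}\label{sec:error}

We first work in equilibrium. Take $\kappa$ from \eqref{eq:static}. For a deterministic kernel $K_s(y)$ that is smooth in $s$, put
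\[
|K|_r:=\Big(\int_0^t\sum_y\big|e^{\kappa|y|/N}K_s(y)\big|^r\dd s\Big)^{1/r},\qquad r=1,2 .
\]
We claim that every $f$ of order $k$ satisfies the Boltzmann--Gibbs estimate
\begin{equation}\label{eq:BG}
\Big\|\frac1{Z_t^*}\int_0^t\sum_yK_s(y)[f]_{s,y}\,\dd s\Big\|_p\lesssim N^{4/9}\big(N^{-k/2}|K|_1+N^{-1}|K|_2\big).
\end{equation}
By \eqref{eq:static} and truncation, we may assume that $K$ has finite support in $y$. Insert the decomposition of Lemma \ref{lem:decomp}. By \eqref{eq:static}, the term with $\rho$ contributes at most $|K|_1\|\rho\|_{2p}$. For each $n$, apply Lemma \ref{lem:div} to $G_{s,y+n}:=K_s(y)[\chi_n]_{s,y}$. By \eqref{eq:static}, the term with $\chi_n$ contributes $O(N^{-1}|K|_2\|\chi_n\|_{2p})$. Summing over $n$ proves \eqref{eq:BG}.

By \eqref{eq:e} and summation by parts, $E_{t,x}$ is a sum of three integrals of this form. The table lists their kernels. It also gives the bounds on their norms that follow from \eqref{eq:hk-int}, up to a factor $O(e^{\kappa|x|/N})$.
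\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
f&k&K_s(y)&|K|_1&|K|_2\\\hline
\ff&3&NH_{t-s}(x-y)&N&N^{1/2}\\
\fg&2&N^{3/2}\{H_{t-s}(x-y)-H_{t-s}(x-y-1)\}&N^{1/2}&N^{1/2}\\
\fh&2&N\{H_{t-s}(x-y-d)-H_{t-s}(x-y)\}&1&1
\end{array}
\]
In each row the right side of \eqref{eq:BG} is $O(N^{4/9-1/2}e^{\kappa|x|/N})$. Hence, in equilibrium and for every $p$,
\[
\|E_{t,x}/Z_t^*\|_p\lesssim N^{-1/18}e^{\kappa|x|/N}.
\]
The ratio $E_{t,x}/Z^*_t$ is unchanged by a vertical shift of $j$, so it is a function of $\phi_{0,\cdot}$ and $b$. The proposition follows from \eqref{eq:change} with $q\geq\max(p,180\gamma)$.\qed

\section{Proof of Proposition \ref{prop:comp}}\label{sec:comp}

Fix $p$ and take $\kappa$ large. For an adapted field $V$, define
\[
\mathcal I[V]_{t,x}:=\lambda\sqrt{2N}\sum_y\int_0^tH_{t-s}(x-y)V_{s,y}\,\dd b_{s,y},\qquad\cS(V_t):=\sup_xe^{-2\kappa|x|/N}\|V_{t,x}\|_p^2 .
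\]
The BDG and Minkowski inequalities and \eqref{eq:hk-sum} give
\begin{equation}\label{eq:conv}
\cS(\mathcal I[V]_t)\lesssim\int_0^t(t-s)^{-1/2}\cS(V_s)\,\dd s .
\end{equation}
Picard iteration therefore constructs $Q$, and $\cS(Q_t)\lesssim(\log N)^2$.

By \eqref{eq:static} and \eqref{eq:change}, the $L^p$ norms of $Z_{s,y}/Z_{s,0}$ and $\fe_{s,y}/Z_{s,0}$ are at most $N^{O(1)}e^{\kappa|y|/N}$. Also, $Z_{\cdot,0}$ is continuous. In view of \eqref{eq:hk-sum}, the Duhamel formula for \eqref{eq:sde} is therefore valid, and
\begin{equation}\label{eq:duhamel}
Z-Q=\mathcal I[Z-Q]+E .
\end{equation}
Define
\[
\sigma:=\inf\{t\in[0,1]:Z_{t,0}\geq N^{1/40}\},\qquad V_{t,x}:=\mathbf 1_{t<\sigma}(Z_{t,x}-Q_{t,x}),
\]
with $\inf\emptyset=\infty$. The bounds just stated show that $\sup_t\cS(V_t)<\infty$ for each $N$. On $\{t<\sigma\}$ we have $\mathcal I[Z-Q]_t=\mathcal I[V]_t$ and $Z_t^*\leq N^{1/40}$. So \eqref{eq:duhamel} implies
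\[
|V_{t,x}|\leq|\mathcal I[V]_{t,x}|+N^{1/40}|E_{t,x}|/Z_t^* .
\]
Proposition \ref{prop:error}, \eqref{eq:conv} and Gronwall's lemma now give
\begin{equation}\label{eq:V}
\|V_{t,x}\|_p\lesssim N^{-1/40}e^{\kappa|x|/N}.
\end{equation}

It remains to take suprema and to remove $\sigma$. Let $|x|\leq LN$, and consider a time interval of length $N^{-3}$. By \eqref{eq:Q} and BDG, the oscillation of $Q_{\cdot,x}$ on this interval has $L^p$ norm $O(N^{-1}\log N)$. By \eqref{eq:model}, the oscillation of $\log Z_{\cdot,x}$ has $L^p$ norm $O(N^{-1})$ in equilibrium. By \eqref{eq:change}, it has norm $O(N^{-3/4})$ in general.

There are $O(N^4)$ grid points $(t,x)$ with $t\in N^{-3}\Z\cap[0,1]$ and $|x|\leq LN$. Apply Markov's inequality with large $p$ and a union bound. With high probability,
\[
|V_{t,x}|\leq N^{-1/50}\quad\text{and}\quad|Q_{t,x}|\leq N^{1/50}\quad\text{at all grid points,}
\]
and both oscillations are at most $N^{-1/2}$ between consecutive grid times.

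Work on this event, with $N$ large. Then $\sigma>0$, because $Z_{0,0}=Q_{0,0}$. If $\sigma\leq1$ and $t$ is the last grid time strictly before $\sigma$, then
\[
N^{1/40}=Z_{\sigma,0}\leq2Z_{t,0}\leq2(N^{1/50}+1),
\]
which is false. Hence $\sigma=\infty$, and $|Z-Q|\leq N^{-1/50}$ at all grid points. Between grid times, $Z-Q$ changes by $O(N^{-1/2+1/50})$. This proves the proposition.\qed

\appendix
\section{General facts}

\subsection{Deterministic heat kernel bounds}
Put $\varrho_t:=1+N\sqrt t$.

\begin{lemma}\label{lem:hk}
For any $\kappa>0$, $k\in\{0,1,2\}$ and $t\in[0,1]$, we have $|\nabla^kH_t(x)|\lesssim\varrho_t^{-1-k}e^{-\kappa|x|/\varrho_t}$.
\end{lemma}

\begin{proof}
Start from
\[
\nabla^kH_t(x)=\frac1{2\pi}\int_{-\pi}^\pi(e^{i\omega}-1)^ke^{ix\omega}e^{-2\alpha N^2t(1-\cos\omega)}\,\dd\omega ,
\]
and shift the contour by $i\operatorname{sgn}(x)\kappa/\varrho_t$. For some $c>0$, the three factors are then bounded by constants times $(|\omega|+\varrho_t^{-1})^k$, $e^{-\kappa|x|/\varrho_t}$ and $e^{-cN^2t\omega^2}$. Integrating gives the claim.
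\end{proof}

We use four consequences. First, $\varrho_t\leq2N$, so for $r\in\{1,2\}$,
\begin{equation}\label{eq:hk-sum}
\sum_x\big|e^{\kappa|x|/N}\nabla^kH_t(x)\big|^r\lesssim\varrho_t^{1-r(1+k)}.
\end{equation}
Second, $\int_0^1\varrho_t^{-1}\dd t\lesssim N^{-1}$ and $\int_0^1\varrho_t^{-3}\dd t\lesssim N^{-2}$. In the notation of Section \ref{sec:error}, this gives
\begin{equation}\label{eq:hk-int}
|H|_1\lesssim1,\qquad|H|_2\lesssim N^{-1/2},\qquad|\nabla H|_1+|\nabla H|_2\lesssim N^{-1}.
\end{equation}
Third, let $0<t\leq t'\leq1$ and $\mathfrak d:=|x-x'|/N+\sqrt{t'-t}$. Lemma \ref{lem:hk} and the heat equation show that $N|H_{t'}(x')-H_t(x)|\lesssim t^{-1/2}\min(1,\mathfrak d/\sqrt t)\leq t^{-3/4}\mathfrak d^{1/2}$. By \eqref{eq:hk-sum}, for $|x|,|x'|\lesssim N$,
\begin{equation}\label{eq:hk-inc}
N\sum_ye^{\kappa|y|/N}|H_{t'}(x'-y)-H_t(x-y)|^2\lesssim t^{-3/4}\mathfrak d^{1/2}.
\end{equation}
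Fourth, let $\sH^N_t(X,Y):=NH_t(\lfloor NX\rfloor-\lfloor NY\rfloor)$, and let $\sH^\infty_t$ be the kernel of $e^{t\alpha\partial_X^2}$. For $t\in(0,1]$,
\begin{equation}\label{eq:rescaled}
e^{\kappa|X-Y|}\sH_t^N(X,Y)\lesssim t^{-1/2},\qquad\int e^{\kappa|X-Y|}\sH^N_t(X,Y)\,\dd Y\lesssim1,\qquad\sup_{X,Y}|\sH^N_t-\sH^\infty_t|\to0 .
\end{equation}
The two bounds hold also for $N=\infty$. The limit follows from the Fourier formula by dominated convergence.

\subsection{The dynamics and its time reversal}
The following construction by periodic approximation is standard; compare \cite[Section 2]{DGP}. The height at the origin is taken modulo $1$, a device used in \cite{FQ,Y}.

\begin{lemma}\label{lem:reversal}
Fix $N$, and let the law of $\phi_{0,\cdot}$ be absolutely continuous with respect to $\PP^0$. Then \eqref{eq:model} has a unique solution such that, almost surely, $\max_{t\leq1}|\phi_{t,x}|=o(|x|^\varepsilon)$ as $|x|\to\infty$ for every $\varepsilon>0$. The process $j-j_{0,0}$ is a function of $\phi_{0,\cdot}$ and $b$.

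In equilibrium, $\phi_{t,\cdot}\sim\PP^0$ for all $t$. Moreover, $(j_{t-s,\cdot}-j_{t,0})_{s\leq t}$ has the law of the equilibrium solution with nonlinearity $-F$ and initial height $0$ at the origin.
\end{lemma}

\begin{proof}
It suffices to work in equilibrium. In this proof constants may depend on $N$. Restrict $\phi_{0,\cdot}$ and $b$ to $(-n,n]$ and extend them periodically. This gives a finite-dimensional diffusion $(j_0\bmod1,\phi)$ on $(\R/\Z)\times\R^{2n}$. Let $\mathcal E$ be the sum of $U(\phi_x)$ over a period, and let $\mu$ be the probability measure proportional to $e^{-\mathcal E}\dd j_0\,\dd\phi$.

If $F=0$, the equation is the gradient diffusion $\dd j=-N\nabla_j\mathcal E\,\dd t+\sqrt{2N}\,\dd b$ on each level set of $\sum_x\phi_x$. Its semigroup $S_t$ is self-adjoint on $L^2(\mu)$. Under the remaining flow $\dot j_x=NF(\tau_x\phi)$, we have
\[
\dot\phi_x=N^{3/2}\sum_k\tilde\beta_k\big(u_{x+1}\cdots u_{x+k}-u_{x-k}\cdots u_{x-1}\big).
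\]
For large $n$, $\dot\phi_x$ does not depend on $\phi_x$, and $\dot j_0$ depends only on $\phi$. Also $\sum_xu_x\dot\phi_x=0$ by telescoping. So the flow preserves volume and $\mathcal E$, and it defines a unitary group $A_t$ on $L^2(\mu)$.

It follows that the drift of $\mathcal E$ under the full dynamics is at most $2N^2\sum_xU''(\phi_x)$. This is bounded, so there is no explosion. The operator $(S_{t/m}A_{t/m})^m$ has adjoint $(A_{-t/m}S_{t/m})^m$. Splitting schemes converge for non-explosive SDEs with locally Lipschitz drift and additive noise. Letting $m\to\infty$ shows that the semigroups for $F$ and $-F$ are adjoint on $L^2(\mu)$. Hence $\mu$ is invariant, and the two stationary processes are time reversals of each other. A continuous path in $\R/\Z$ determines the increments of its lift. This proves the last two assertions for the periodic system.

Now let $\phi^n$ be the periodic solution. Stationarity and the equation bound $\|\max_{t\leq1}|\phi^n_{t,x}|\|_p$ uniformly in $n$ and $x$. By the Borel--Cantelli lemma, almost surely $\max_{t,x}|\phi^n_{t,x}|\leq n^{1/(2d)}$ for large $n$. On this set the drift, which has range $d$, has Lipschitz constant $O(n^{1/2})$.

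The solutions $\phi^n$ and $\phi^{n+1}$ have the same data and noise on $|x|\leq n-2$. Iterate the integral equation for their difference $k=\lfloor n/(3d)\rfloor$ times. On $|x|\leq n/2$, this bounds the difference by $n(Cn^{1/2})^k/k!$, which is summable in $n$. So $\phi^n$ converges at each site, uniformly in time, and then so do the heights. The limit solves \eqref{eq:model}, and it inherits stationarity and the reversal property. It satisfies the growth condition by Fatou's lemma and Borel--Cantelli. The same iteration shows that $\phi^n$ converges to any solution with this growth, which proves uniqueness.
\end{proof}

\subsection{Convergence of the lattice SHE}
Let $\xi$ be a white noise independent of all the initial data. We use the coupling
\[
b_{t,x}:=N^{1/2}\xi\big([0,t]\times[\tfrac xN,\tfrac{x+1}N)\big).
\]
Then $q^N_t(X):=Q_{t,\lfloor NX\rfloor}$ satisfies
\begin{equation}\label{eq:mild}
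q^N_t(X)=I^N_t(X)+\sqrt2\,\lambda\int_0^t\!\!\int\sH^N_{t-s}(X,Y)q^N_s(Y)\,\xi(\dd s,\dd Y),
\end{equation}
where $I_t^N(X):=\int\sH_t^N(X,Y)q_0^N(Y)\,\dd Y$. The mild form of \eqref{eq:she} is the case $N=\infty$ of \eqref{eq:mild}.

\begin{lemma}\label{lem:she}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Under conditions \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main}, $Q_{t,NX}\to\mathbf Z_{t,X}$ in probability, locally uniformly on $[0,1]\times\R$.
\item Suppose that for each $p$ there is $\kappa$ with $\int e^{-\kappa|Y|}\|q_0^N(Y)\|_p\,\dd Y\lesssim1$. Suppose also that $I^N_t(X)\to\sH_t^\infty(X,0)$ in probability for all $t\in(0,1]$ and $X\in\R$. Then $Q_{t,NX}\to\mathbf Z^{\rm nw}_{t,X}$ in probability, locally uniformly on $(0,1]\times\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q^\infty$ for the claimed limit. The integral bound in (b) holds in case (a) too. In case (a) we also have $I^N_t(X)\to I_t^\infty(X)$ in probability, by \eqref{eq:rescaled} and dominated convergence. So we treat both cases together.

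\emph{Moments.} Let $\cS(V)$ and $\cN(V)$ be the supremum and the integral of $e^{-2\kappa|X|}\|V(X)\|_p^2$ over $X\in\R$. By \eqref{eq:rescaled}, the function $e^{-\kappa|X|}\|I_t^N(X)\|_p$ has supremum $O(t^{-1/2})$ and integral $O(1)$. Applying BDG to \eqref{eq:mild} gives, for $N\leq\infty$,
\begin{align*}
\cN(q_t^N)&\lesssim t^{-1/2}+\int_0^t(t-s)^{-1/2}\cN(q_s^N)\,\dd s,\\
\cS(q_t^N)&\lesssim t^{-1}+t^{-1}\int_0^{t/2}\cN(q_s^N)\,\dd s+\int_{t/2}^t(t-s)^{-1/2}\cS(q_s^N)\,\dd s .
\end{align*}
The same inequalities control the Picard iterates. Gronwall's lemma gives first $\cN(q^N_t)\lesssim t^{-1/2}$ and then $t\,\cS(q^N_t)\lesssim1$. In case (a), \eqref{eq:conv} gives the better bound $\cS(q^N_t)\lesssim1$.

\emph{Convergence in mean square.} Take $p=2$ and $\kappa$ large. Subtracting the two mild equations gives
\begin{align*}
\cN(q^N_t-q^\infty_t)\lesssim\cN(I_t^N-I_t^\infty)&+\int_0^t\sup_{X,Y}|\sH^N_{t-s}-\sH^\infty_{t-s}|\,s^{-1/2}\,\dd s\\
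&+\int_0^t(t-s)^{-1/2}\cN(q_s^N-q_s^\infty)\,\dd s .
\end{align*}
The first two terms tend to zero by dominated convergence. For the first, the $L^4$ bound on $I^N$ supplies uniform integrability. By Fatou's lemma, $n(t):=\limsup_N\cN(q_t^N-q_t^\infty)$ satisfies Gronwall's inequality with $c=0$. Hence $n(t)=0$ for $t>0$.

\emph{Equicontinuity.} Restart \eqref{eq:mild} at a time $t_0$. We take $t_0=0$ in case (a) and any $t_0>0$ in case (b), so that $\cS(q^N_s)\lesssim1$ on $[t_0,1]$. We claim that
\begin{equation}\label{eq:holder}
\|Q_{t',x'}-Q_{t,x}\|_p\lesssim\mathfrak d^{1/4}\qquad\text{for }2t_0\leq t\leq t'\leq1\text{ and }|x|,|x'|\lesssim N .
\end{equation}
By BDG and \eqref{eq:hk-inc}, the squared norm of the increment of the stochastic integral is at most a constant times
\[
\int_{t_0}^t(t-s)^{-3/4}\mathfrak d^{1/2}\,\dd s+\int_t^{t'}(t'-s)^{-1/2}\,\dd s\lesssim\mathfrak d^{1/2}.
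\]
In case (b), the increment of the heat flow of $Q_{t_0,\cdot}$ has norm $O(\mathfrak d^{1/4})$, by Cauchy--Schwarz and \eqref{eq:hk-inc}. In case (a), this increment equals
\[
\sum_{y,z}H_t(y)H_{t'-t}(z)\big(Q_{0,x'+y+z}-Q_{0,x+y}\big).
\]
By \eqref{eq:init}, its norm is at most a constant times $\sum_zH_{t'-t}(z)e^{\kappa|z|/N}|(x'-x+z)/N|^{1/4}$. This is $O(\mathfrak d^{1/4})$ by H\"older's inequality, because $H_{t'-t}$ has variance $2\alpha N^2(t'-t)$. This proves \eqref{eq:holder}.

By Kolmogorov's criterion, the interpolated fields $Q_{t,NX}$ are tight in $C([2t_0,1]\times\R)$. The limit $q^\infty$ is continuous there. Together with the convergence in mean square, this gives locally uniform convergence in probability.
\end{proof}

\end{document}
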